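\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Satz}{Theorem}[section]
\newtheorem{Prop}[Satz]{Proposition}
\newtheorem{Lem}[Satz]{Lemma}
\newtheorem{Def}[Satz]{Definition}
\newtheorem{Bem}[Satz]{Remark}
\newenvironment{beweis}{\par{\bf Proof:}\hfil\break}{\hspace*{\fill}$\Box$\par\bigskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\gs}{\mathfrak{g}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\skzwei}{S_k^{(2)}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\begin{document}
\begin{center}
{\Large\bf On The Non-Vanishing Of Gross--Prasad Periods\\[0.5ex]
Outside The Spezialschar}
\end{center}
\begin{center}
Claude\\
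Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Taylor coefficients along $\HH\times\HH$ of a Siegel cusp form $F$ of degree two
encode its Gross--Prasad periods against pairs $f,g$ of elliptic eigenforms of equal weight.
In level one there are about $K^3/864$ such pairs of weight at most $K$.
We prove that for every large $K$ there is a cuspidal eigenform $F$ of level one and weight
$O(\log K)$, not in the Maass Spezialschar, such that the period and the central value
$L(\frac12,F\times f\times g)$ are non-zero for $\gg K^3/(\log K)^5$ of these pairs.
The $L$-functions have degree $16$, and the exponent $3$ is best possible.
The proof starts from a Klingen Eisenstein series, whose periods are given by absolutely
convergent series, and transports the rank of a matrix of Fourier coefficients first
$5$-adically and then $p$-adically.
\end{abstract}

{\bf Introduction}

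Let $\skzwei$ be the space of Siegel cusp forms of degree $2$, level one and even weight $k$.
It contains the Spezialschar of Maass, which is spanned by the Saito--Kurokawa lifts.
Heim \cite{He} showed how to recognize this subspace from the Taylor expansion along
$\HH\times\HH$. For even $\ell\geq k$ let $\cb_\ell$ be the normalized Hecke eigenbasis
of the space $S_\ell$ of elliptic cusp forms of level one. After a correction by derivatives
of the lower terms, the Taylor coefficient of order $\ell-k$ of $F\in\skzwei$ has the shape
\begin{equation}\label{beta}
\cd_{k,\ell-k}F=\sum_{f,g\in\cb_\ell}\beta_F(f,g)\,f\otimes g .
\end{equation}
Heim's theorem says that $F$ is in the Spezialschar exactly when $\beta_F(f,g)=0$ for all
$f\neq g$, and that it is enough to test the weights $\ell\leq 6k/5$.

For an eigenform $F$ outside the Spezialschar, Gross and Prasad \cite{GP} predict that
$\beta_F(f,g)$ is governed by the central value of the degree $16$ $L$-function
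$L(s,F\times f\times g)$. Heim's theorem supplies one non-zero period with $f\ne g$.
In his example $k=20$ it belongs to the two eigenforms of weight $24$.
It is natural to ask how many of these periods are non-zero.
The number of ordered pairs $(f,g)$ with $\ell\leq K$ is asymptotic to $K^3/864$.
We show that this order of magnitude is attained up to a power of $\log K$, already
for Siegel modular forms of logarithmic weight.

\begin{Satz}\label{main}
There is an absolute constant $C$ with the following property. Let $K\geq C$ and
$1\le\kappa\leq K^{1/3}$. For all but at most $C\log K$ of the even weights
$k\in[\kappa,2\kappa]$ there is a form $F\in\skzwei$ such that
\begin{equation}\label{count}
\boxed{\ \#\{(f,g)\in\cb_\ell\times\cb_\ell\ \vert\ f\neq g,\ \beta_F(f,g)\neq0\}
\ \geq\ 10^{-8}\,\frac{K^2}{k^2}\ }
\end{equation}
for at least $K/250$ even weights $\ell\in[k,K]$.
\end{Satz}

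Jiang and Zhang \cite{JZ} proved that a non-zero period forces a non-zero central value.
This gives our second result.

\begin{Satz}\label{central}
For every large $K$ there is a cuspidal Hecke eigenform $F$ of degree two, level one and
weight $O(\log K)$, not in the Spezialschar, such that
\begin{equation}
\sum_{\ell\leq K}\#\Big\{(f,g)\in\cb_\ell\times\cb_\ell\ \Big\vert\ f\neq g,\
L\big(\tfrac12,F\times f\times g\big)\neq0\Big\}\ \gg\ \frac{K^3}{(\log K)^5}.
\end{equation}
The implied constants are absolute.
\end{Satz}

The form $F$ depends on $K$. One expects a positive proportion of non-zero values for
each fixed eigenform outside the Spezialschar, and we do not prove this.

Exact formulas for the periods are known for lifts, by Ichino \cite{Ic} in the
Saito--Kurokawa case and by Gan and Ichino \cite{GI} in the endoscopic case.
For compact quotients, Nelson and Venkatesh \cite{NV} obtained the first moment of
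Gross--Prasad periods, and non-vanishing for definite orthogonal groups is studied
in \cite{Def}. For the present family we know of no earlier lower bound by a power of $K$.
The analytic conductors in Theorem \ref{central} have size $K^{8+o(1)}$.
A first moment of the expected size, combined with the convexity bound, would therefore
give only $K^{1-o(1)}$ non-zero values.

Our proof uses no moments. The number of non-zero periods is at least the rank of a
matrix of Fourier coefficients, which we call a Hecke matrix. We choose a prime $p$ of size
$K/\kappa$ and proceed in three steps.
\begin{itemize}
\item We twist the pullback of a fixed Klingen Eisenstein series by a character modulo $p$.
All its periods against pairs of newforms of level $p$ are non-zero, so its Hecke matrix has
rank $\gg p^2$.
\item The relevant Fourier coefficients of this series are $5$-adic limits of Fourier
coefficients of cusp forms of level one. The entries of the matrix are only polynomially
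large in $p$, so the rank can collapse in only $O(\log p)$ weights.
\item The twisted pullback of a cusp form is close to a $p$-adic limit of its Taylor
coefficients. The same principle carries the rank from level $p$ to level one and large weight.
\end{itemize}
Several ingredients have a history. Counting non-zero central values by linear independence
of Hecke operators goes back to Merel \cite{Me}, see also \cite{VK}. The passage from
non-central to central values by congruences occurs in \cite{AG} and \cite{DJR}.
The unfolding in the first step is a twisted version of the one used by Garrett \cite{Ga}
and by B\"ocherer and Schulze-Pillot \cite{BS} for the triple product $L$-function.
The approximation in the second step follows the trace method of Serre \cite{Se},
extended to Siegel modular forms by B\"ocherer and Nagaoka \cite{BN}.
Comparing the zeros of a determinant with its height is the method of interpolation
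determinants from transcendence theory \cite{La}.

\bigskip
{\bf Notation}

We put $e\{X\}=e^{2\pi i\tr X}$ and $\Gamma_2=Sp_2(\Z)\subset GL_4(\Z)$.
Points of $\HH_2$ are written $Z=\mat{\tau}{z}{z}{\tilde\tau}$, and $q=e\{\tau\}$,
$\tilde q=e\{\tilde\tau\}$. The standard embedding of $SL_2\times SL_2$ into $Sp_2$ is
denoted by $\times$. For a symplectic similitude $M=\mat ABCD$ with multiplier $\mu>0$
and a function $F$ of weight $k$ let
$F|M=\mu^k\det(CZ+D)^{-k}F(M\langle Z\rangle)$.
The Fourier coefficient of $F$ at $T=\mat{n}{r/2}{r/2}{m}$ is $A^F(T)=A^F(n,r,m)$, and
elliptic modular forms have coefficients $a_f(n)$. Congruences between Fourier series
are meant coefficientwise. We write $\sigma_0$ for the divisor function and $\gs(\chi)$
for the Gauss sum of $\chi$. The constants $C_1,C_2,\dots$ are absolute.

By Igusa \cite{Ig}, the ring of Siegel modular forms of degree $2$ and even weight is a
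polynomial ring in $E_4,E_6,\Phi_{10},\Phi_{12}$, and the last two generate the ideal of
cusp forms. All four are taken with integral Fourier coefficients, and $E_4,E_6$ have
constant term $1$.

\section{Hecke Matrices And Interpolation}

The ultraspherical polynomials $c_{k,j}\in\Z[r,y]$ are defined by
\begin{equation}\label{ultra}
\sum_{j\geq0}c_{k,j}(r,y)\,X^j=(1-rX+yX^2)^{1-k}.
\end{equation}
For $F\in\skzwei$ and even $j$ we put
\begin{equation}
\cd_{k,j}F=\sum_{n,m}A_j^F(n,m)\,q^n\tilde q^m,\qquad
A_j^F(n,m)=\sum_r c_{k,j}(r,nm)\,A^F(n,r,m).
\end{equation}
Up to a non-zero constant this is the differential operator of \cite[\S1]{He}, see also
\cite[\S3]{EZ}. It takes values in $S_{k+j}\otimes S_{k+j}$, so (\ref{beta}) defines the
numbers $\beta_F(f,g)$.

Let $p>5$ be a prime. For $i=1,2$ let
\[
I_i=\{n\ \vert\ 1\leq n\leq p^3,\ p\nmid n,\ n\equiv i \bmod 5\}.
\]

\begin{Def}
Let $A(n,m)$ be a double sequence and $\psi$ an arithmetic function. The Hecke matrix
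$\ch(A,\psi)$ has rows indexed by $(a,b)\in I_1\times I_1$, columns indexed by
$(n,m)\in I_1\times I_2$, and entries
\begin{equation}\label{hecke}
\sum_{d|(a,n)}\ \sum_{e|(b,m)}\psi(de)\,A(n',m'),\qquad
n'=\frac{p^{50}an}{d^2},\quad m'=\frac{p^{50}bm}{e^2}.
\end{equation}
For $F$ of weight $k$ we use two cases:
\begin{itemize}
\item $\ch_j(F)$, where $A=A_j^F$ and $\psi(d)=d^{k+j-1}$;
\item $\ch_\chi(F)$, where $\chi$ is a non-trivial even character modulo $p$,
\[
A(n,m)=A_\chi^F(n,m)=\sum_r\chi(r)A^F(n,r,m)\quad\text{and}\quad\psi(d)=\chi(d)d^{k-1}.
\]
\end{itemize}
\end{Def}

\begin{Bem}\label{nonresidue}
In (\ref{hecke}) the product $n'm'$ is a quadratic non-residue modulo $5$. Hence these
matrices involve only coefficients $A^F(T)$ with $5\nmid\det 2T$.
The factor $p^{50}$ provides the $p$-adic precision needed in Section \ref{taylor}.
\end{Bem}

\begin{Lem}\label{rankcount}
Let $F\in\skzwei$. At least $\rank\ch_j(F)$ pairs $f,g\in\cb_{k+j}$ have
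$\beta_F(f,g)\neq0$.
\end{Lem}
\begin{beweis}
By the Hecke relations, the entry (\ref{hecke}) equals
\[
\sum_{f,g}\beta_F(f,g)\cdot a_f(a)a_g(b)\cdot a_f(p^{50}n)a_g(p^{50}m).
\]
Each pair contributes a matrix of rank at most one.
\end{beweis}

The next lemma will be used at both primes $5$ and $p$.

\begin{Lem}\label{interpolation}
Let $\varpi$ be a prime and $\mathcal O$ the ring of integers of a finite extension of
$\Q_\varpi$, with valuation $v$ normalized by $v(\varpi)=1$. Let $\delta\ge0$, and let
$M(t)=\sum_{i\geq0}M_it^i$ be a series of $N\times N$ matrices over $\mathcal O$ with
\begin{equation}\label{growth}
v(M_i)\geq(i-\delta)/2 .
\end{equation}
Let $t_1,\dots,t_s$ be distinct integers in an interval of length $L$. Suppose that each
$M(t_\nu)$ is congruent modulo $\varpi^{L+s}$ to a matrix $W_\nu$ of rank at most $R\le N$.
If $t_*\in\Z_\varpi$ and $W\equiv M(t_*)\bmod\varpi^P$, then
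\begin{equation}
v(\det W)\ \geq\ (N-R)\min(P,s/2)-N\delta/2 .
\end{equation}
\end{Lem}
\begin{beweis}
We may assume that $R$ is an integer. The product $\prod_{\mu\neq\nu}(t_\nu-t_\mu)$
divides $a!\,b!$ for some $a+b\leq L$, so its valuation is at most $L$. By Lagrange
interpolation we can add to $M$ a polynomial of degree less than $s$, with coefficients
divisible by $\varpi^s$, such that the new series $\widetilde M$ has
$\widetilde M(t_\nu)=W_\nu$ for all $\nu$. It still satisfies (\ref{growth}).

Let $D(t)=\sum D_it^i$ be a minor of $\widetilde M(t)$ of size $n\geq R$. Then
$v(D_i)\geq(i-n\delta)/2$. Since $\widetilde M(t)-W_\nu$ is divisible by $t-t_\nu$,
the minor vanishes to order at least $n-R$ at every $t_\nu$. The coefficient of $t^i$ in
$D(t)/(t-t_\nu)$ is $\sum_{h>i}D_ht_\nu^{h-i-1}$. Thus each division by a linear factor
improves the bound for the coefficients by $1/2$. After $s(n-R)$ divisions we find
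\[
v(D(t_*))\geq\big(s(n-R)-n\delta\big)/2 .
\]
Finally $W=\widetilde M(t_*)+Y$ with $v(Y)\geq\min(P,s/2)$. Expand $\det W$ into products
of a minor of $\widetilde M(t_*)$ of size $n$ and a minor of $Y$ of size $N-n$.
For $n\geq R$ the last estimate gives the required bound, and for $n<R$ the minor of $Y$
alone gives it.
\end{beweis}

\section{Twisted Pullbacks Of Klingen Eisenstein Series}

In this section $k=12$ or $k=18$, and $\varphi$ is the normalized cusp form in $S_k$.
Put $\varphi^*(Z)=\varphi(\tau)$. Let $C_{2,1}\subset\Gamma_2$ be the group of matrices with last
row $(0,0,0,\pm1)$. The Klingen Eisenstein series
\[
E=\sum_{\gamma\in C_{2,1}\backslash\Gamma_2}\varphi^*|\gamma
\]
converges absolutely \cite{Kl} and has rational Fourier coefficients \cite{Ku}.
Let $\chi$ be a non-trivial even character modulo $p$ and put
\begin{equation}
B_\chi=\sum_{n,m\geq0}A_\chi^E(pn,pm)\,q^n\tilde q^m .
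\end{equation}
Since $\chi$ is primitive, $S_k(p,\chi)$ has an orthogonal basis of newforms $f$.
They satisfy $|a_f(p)|=p^{(k-1)/2}$ and Deligne's bound
$|a_f(n)|\leq\sigma_0(n)n^{(k-1)/2}$. With $w=\mat0{-1}10$ we have \cite[\S4.6]{Mi}
\begin{equation}\label{fricke}
(f|w)(\tau)=\overline{\varepsilon_f}\,p^{-k/2}\sum_{n\geq1}\overline{a_f(n)}\,e\{n\tau/p\},
\qquad|\varepsilon_f|=1 .
\end{equation}

\begin{Lem}\label{klingen}
We have $B_\chi\in M_k(p,\chi)\otimes M_k(p,\chi)$. If $p$ exceeds an absolute constant,
then $\langle B_\chi,f\otimes g\rangle\neq0$ for all newforms $f,g\in S_k(p,\chi)$.
\end{Lem}
\begin{beweis}
{\it Cosets.} We consider cosets $\Gamma_2M$ of integral similitudes with multiplier $p$.
Such a coset is determined by its row lattice $\Z^4M$. It has a representative
$\mat AB0D$ with $\det A\in\{1,p,p^2\}$, and $\Z^2A$ is the projection of the row lattice
to the first two coordinates. For $S=\mat uc{c}{u'}$ modulo $p$ let
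$M_S=\mat{1_2}S0{p1_2}$, and put
\[
G=\sum_{S\bmod p}\overline{\chi}(c)\,E|M_S .
\]
Summing the Fourier expansions gives $G|_{z=0}=p^{2-k}\gs(\overline\chi)B_\chi$.
Let $\gamma_1,\gamma_2\in\Gamma_0(p)$ have lower right entries $d_1,d_2$. From the row
lattices one reads off that $M_S(\gamma_1\times\gamma_2)\in\Gamma_2M_{S'}$, where
$S\mapsto S'$ is a permutation with $c'\equiv d_1d_2c$. Therefore
$G|(\gamma_1\times\gamma_2)=\chi(d_1d_2)G$. Every $E|M$ has a Fourier expansion with positive
semidefinite frequencies, which gives holomorphy at the cusps. The first assertion follows.

{\it Unfolding.} For a line $\lambda\subset\Q^4$ put $E_{M,\lambda}=\varphi^*|\gamma M$,
where $C_{2,1}\gamma$ is the unique coset for which the last row of $\gamma M$ spans
$\lambda$. Then
\[
E|M=\sum_\lambda E_{M,\lambda},\qquad
E_{M,\lambda}|\gamma=E_{M\gamma,\lambda\gamma}\quad(\gamma\in\Gamma_2).
\]
Let $M=\mat AB0D$, and let $\lambda$ be spanned by $(0,0,-y,x)$, where $\eta=(x,y)$ is a
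primitive vector of the lattice $\Z^2A$. Then $\gamma$ can be taken block diagonal.
If $b\in\Z^2$ is such that $(\eta,b)\in\Z^4M$, we obtain
\begin{equation}\label{term}
E_{M,\lambda}(Z)=\Big(\frac{\det A}{p}\Big)^k\,
\varphi\Big(\frac{\eta Z\eta^t+b\eta^t}{p}\Big).
\end{equation}
On $z=0$ the series $\sum_\lambda|E_{M,\lambda}|$ is bounded by a constant times
\[
(\operatorname{Im}\tau\operatorname{Im}\tilde\tau)^{-k/2}
\sum_{(c_1,c_2,d_1,d_2)\in\Z^4\setminus\{0\}}
\Big(\frac{|c_1\tau+d_1|^2}{\operatorname{Im}\tau}
+\frac{|c_2\tilde\tau+d_2|^2}{\operatorname{Im}\tilde\tau}\Big)^{-k/2}.
\]
This has polynomial growth at the cusps, so we may unfold the Petersson product of $G$ with
$f\otimes g$.

Let $\lambda$ be spanned by $(c_1,c_2,d_1,d_2)$. If $(c_1,d_1)=0$, an element of
$1\times SL_2(\Z)$ moves $\lambda$ to the line of $(0,0,0,1)$, where (\ref{term}) does not
depend on $\tilde\tau$. These lines contribute zero, since $g$ is a cusp form.
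In the same way the lines with $(c_2,d_2)=0$ contribute zero.
Each remaining line determines two points $(c_i:d_i)\in\mathbb P^1(\Q)$. The orbits of
$\Gamma_0(p)$ on $\mathbb P^1(\Q)$ are represented by $(0:1)\sigma^{-1}$ with
$\sigma\in\{1,w\}$, and have widths $1$ and $p$. Unfolding at the four pairs of cusps and
inserting (\ref{term}), we see that $\langle G,f\otimes g\rangle$ is a positive multiple of
\begin{equation}\label{unfolded}
\sum_{\sigma,\sigma'}\sum_{S}\overline\chi(c)(\det A)^k
\sum_{\pm\eta}\sum_{h\geq1}a_\varphi(h)\,e\Big\{\frac{h\,b\eta^t}{p}\Big\}\,
U_\sigma(f,hx^2)\,U_{\sigma'}(g,hy^2).
\end{equation}
Here $A$ and $b$ belong to the coset of $M_S(\sigma\times\sigma')$, and $\eta=(x,y)$ runs
over the primitive vectors of $\Z^2A$ with $xy\neq0$. The number $U_\sigma(f,n)$ is
$p^{-k/2}(n/p)^{1-k}$ times the width of the cusp times the complex conjugate of the
coefficient of $e\{n\tau/p\}$ in $f|\sigma$. By (\ref{fricke}),
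\[
U_w(f,n)=\varepsilon_f\,a_f(n)\,n^{1-k},\qquad U_1(f,n)=0\ \text{ if }p\nmid n,
\]
and in both cases $|U_\sigma(f,n)|\leq\sigma_0(n)n^{(1-k)/2}$.

{\it The small terms.} The summand of the two inner sums in (\ref{unfolded}) is bounded by
\[
\mu(h,x,y)=\sigma_0(h)^3h^{(1-k)/2}\,\sigma_0(x^2)\sigma_0(y^2)\,|xy|^{1-k}.
\]
Since $\sigma_0(n)\leq n$ and $k\geq12$, we have
\begin{equation}\label{zeta}
\sum_{h,x,y\geq1}\mu(h,x,y)\leq\zeta(5/2)\,\zeta(9)^2<3/2 .
\end{equation}
The part of this sum with $p\mid hxy$ is $O(p^{(1-k)/2})$. The part with $p\mid x$ and
$p\mid y$ is $O(p^{2-2k})$. There are $p^3$ matrices $S$, and $\det A=p^2$ forces
$\eta\in p\Z^2$. Hence all terms of (\ref{unfolded}), except those with
\begin{equation}\label{mainterms}
\det A=p\quad\text{and}\quad p\nmid hxy,
\end{equation}
contribute $O(p^{(k+7)/2})$ in total.

{\it The main terms.} Under (\ref{mainterms}) only $\sigma=\sigma'=w$ contributes.
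Now $M_S(w\times w)=\mat S{-1_2}{p1_2}0$, so $\Z^2A=\Z^2S+p\Z^2$. Thus $\det A=p$ and
$c\not\equiv0$ mean that
\[
S\equiv u\mat1tt{t^2}\bmod p,\qquad u,t\not\equiv0,\qquad c\equiv ut .
\]
A vector $\eta=(x,y)$ with $p\nmid xy$ is primitive in $\Z^2A$ exactly when $x,y$ are
coprime and $t\equiv y/x$. Moreover $(\eta,b)\equiv(\xi S,-\xi)$ for some $\xi\in\Z^2$,
and so $b\eta^t\equiv-\xi S\xi^t\equiv-x^2/u$. As $\chi$ is even, the sum over $u$ is
\[
\sum_{u\not\equiv0}\overline\chi(ut)\,e\{-hx^2u^{-1}/p\}=\gs(\chi)\,\overline\chi(hxy).
\]
The terms (\ref{mainterms}) therefore add up to
\[
2\,\varepsilon_f\varepsilon_g\,\gs(\chi)\,p^k
\sum_{\substack{h,x,y\geq1\\ \gcd(x,y)=1}}
\frac{\overline\chi(hxy)\,a_\varphi(h)\,a_f(hx^2)\,a_g(hy^2)}{(hxy)^{2k-2}} .
\]
The first term of this series is $1$. By (\ref{zeta}) the series has absolute value at least
$1/2$. So the main terms have a sum of absolute value at least $p^{k+1/2}$, which for large
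$p$ exceeds that of the small terms.
\end{beweis}

\begin{Prop}\label{eisrank}
If $p$ exceeds an absolute constant, then $\rank\ch_\chi(E)\geq p^2/2$.
\end{Prop}
\begin{beweis}
Let $i\in\{1,2\}$. We first show that the vectors $(a_f(n))_{n\in I_i}$, with $f$ a newform
in $S_k(p,\chi)$, are linearly independent. Suppose that $\sum_f\alpha_fa_f(n)=0$ on $I_i$.
For a character $\xi$ modulo $5$ let $f_\xi=\sum_{(n,5p)=1}\xi(n)a_f(n)q^n$. Then
\[
\frac14\sum_{\xi}\sum_f\overline\xi(i)\,\alpha_ff_\xi
=\sum_{\substack{n\equiv i\ (5)\\ p\nmid n}}\ \sum_f\alpha_fa_f(n)\,q^n
\]
is a modular form with character on $\Gamma_0(25p^2)\cap\Gamma_1(5)$, a group of index
$O(p^2)$. It vanishes to order greater than $p^3$, so for large $p$ it is zero by the valence
formula. The $f_\xi$ are Hecke eigenforms away from $5p$. Their systems of eigenvalues are
distinct by strong multiplicity one, since all $f$ are unramified at $5$ and their
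non-trivial twists by $\xi$ are not. Hence all $\alpha_f$ vanish.

Now expand $B_\chi=\sum\alpha(f,g)f\otimes g$ in the basis of $M_k(p,\chi)$ formed by the
newforms and two Eisenstein eigenforms. The entries of $\ch_\chi(E)$ are
\[
\sum_{f,g}\alpha(f,g)\cdot a_f(a)a_g(b)\cdot a_f(p^{49}n)a_g(p^{49}m).
\]
For newforms we have $a_f(p^{49}n)=a_f(p)^{49}a_f(n)$ with $a_f(p)\neq0$, and
$\alpha(f,g)\neq0$ by Lemma \ref{klingen}. By the linear independence just shown, the pairs of
newforms give a matrix of rank $(\dim S_k(p,\chi))^2$. The other pairs give a matrix of
rank $O(p)$. Since $\dim S_k(p,\chi)=\frac{k-1}{12}p+O(1)$, the claim follows.
\end{beweis}

\section{From Eisenstein Series To Cusp Forms}

From now on the weight of $E$ is denoted by $k_0\in\{12,18\}$. By Igusa's theorem the
Fourier coefficients of $E$ have bounded denominators. We multiply $E$ by a positive integer to make
them integral, and put
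\[
E^\flat=\sum_{5\nmid\det2T}A^E(T)\,e\{TZ\}.
\]
By Remark \ref{nonresidue} we have $\ch_\chi(E^\flat)=\ch_\chi(E)$.
We also recall that $E_4\equiv1\bmod5$. Indeed $E_4$ is the theta series of the $E_8$ lattice,
which has an automorphism of order $5$ without non-zero fixed vectors.

\subsection{A $5$-adic approximation}

\begin{Lem}\label{approx}
For every sufficiently large integer $t$ there is a cusp form $F_t\in S^{(2)}_{k_0+4t}$ with
Fourier coefficients in $\Z[\frac16]$ such that
\begin{equation}
F_t\equiv E^\flat E_4^{\,t}\ \bmod 5^{\lceil t/5000\rceil}.
\end{equation}
\end{Lem}
\begin{beweis}
Let $\Gamma'\subset\Gamma_2$ be the group of matrices with $C\equiv0\bmod25$.
We fix representatives $\gamma$ of $\Gamma'\backslash\Gamma_2$ and a root of unity $\zeta$ of
sufficiently large $5$-power order.

By finite Fourier inversion, $E^\flat=\sum_{S\bmod5}\theta(S)E(Z+S/5)$, where $S$ is symmetric,
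$\theta(S)\in5^{-3}\Z[\zeta]$, and $\theta(D^tSD)=\theta(S)$ for $D\in GL_2(\Z/5\Z)$.
For $\mat ABCD\in\Gamma'$ one checks that
\[
\mat1{S/5}01\mat ABCD\mat1{-D^tSD/5}01\in\Gamma_2 .
\]
Hence $E^\flat$ is a modular form for $\Gamma'$. Further, each matrix $\mat1{S/5}01\gamma$ is an
element of $\Gamma_2$ times a block triangular symplectic matrix over $\Z[\frac15]$. So there is
an integer $c\ge0$ such that all $E^\flat|\gamma$ have Fourier coefficients in
$5^{-c}\Z[\zeta]$.

Next consider the modular form
\[
H(Z)=\prod_{\nu=1}^4\big(E_4(Z)-5^{4\nu}E_4(25Z)\big)^{13^{\nu-1}}
\]
of weight $4\cdot2380$ for $\Gamma'$. Clearly $H\equiv1\bmod5$. We claim that
\begin{equation}\label{othercusps}
H|\gamma\equiv0\bmod5\qquad\text{for }\gamma\notin\Gamma' .
\end{equation}
Write $\operatorname{diag}(25,25,1,1)\gamma\in\Gamma_2\mat AB0D$ with $\det D=5^i$ and
$0\leq i\leq4$. If $i=0$, then $A\equiv0\bmod25$, which implies $\gamma\in\Gamma'$.
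So $i\geq1$. We have
\[
E_4(25Z)|\gamma=5^{-4i}E_4\big((AZ+B)D^{-1}\big),
\]
and the last Fourier series is congruent to $1$ modulo $5\Z[\zeta]$. Thus, after applying
$\gamma$, the bracket with index $\nu$ has valuation at least $0$ if $\nu>i$, at least $1$ if
$\nu=i$, and at least $-12$ if $\nu<i$. Since $13^{i-1}-12\sum_{\nu<i}13^{\nu-1}=1$, we obtain
(\ref{othercusps}).

Let $u=\lfloor t/4760\rfloor$. The integral polynomial
\[
Y^u\sum_{i<u}\binom{-u}{i}(Y-1)^i=\sum_{i=u}^{2u-1}b_iY^i
\]
is congruent to $1$ modulo $(Y-1)^u$. We substitute $Y=H/E_4^{2380}$ and put
\[
G=E^\flat\sum_{i=u}^{2u-1}b_i\,H^iE_4^{\,t-2380i}.
\]
This is a holomorphic modular form of weight $k_0+4t$ for $\Gamma'$. It satisfies
$G\equiv E^\flat E_4^t\bmod5^u$, and $G|\gamma\equiv0\bmod5^{u-c}$ for $\gamma\notin\Gamma'$.
For $u\ge c$ the trace $\sum_\gamma G|\gamma$ is therefore a form of level one with coefficients in
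$\Z[\zeta]$, congruent to $E^\flat E_4^t$ modulo $5^{u-c}$.
Write it in the power basis of $\Z[\zeta]$ and let $G_0$ be the coefficient of $1$.
Since the modular forms of level one have a rational basis, $G_0$ is such a form. It has integral
coefficients and satisfies the same congruence.

The series $E^\flat E_4^t$ is supported on positive definite matrices. So the image of $G_0$ under
the Siegel operator is divisible by $5^{u-c}$. Every integral elliptic modular form is a polynomial
over $\Z[\frac16]$ in the Eisenstein series of weights $4$ and $6$. Hence there is an isobaric
polynomial $Q$ over $\Z[\frac16]$ for which $F_t=G_0-5^{u-c}Q(E_4,E_6)$ is a cusp form.
For large $t$ we have $u-c\geq\lceil t/5000\rceil$.
\end{beweis}

\subsection{The rank in weight $k$}

Every large even $k$ can be written uniquely as $k_0+4t$ with $k_0\in\{12,18\}$.
We denote the corresponding form $F_t$ by $F^{(k)}$. Let $\cx_k$ be the set of
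non-trivial even characters $\chi$ modulo $p$ with
\[
\rank\ch_\chi(F^{(k)})>p^2/4 .
\]
Since $F^{(k)}$ has rational coefficients, $\cx_k$ is stable under Galois conjugation.

\begin{Prop}\label{cusprank}
There is an absolute constant $C_1$ such that for $p\geq C_1$ and $\kappa\geq C_1\log p$ we have
\begin{equation}\label{good}
\#\cx_k\geq(p-3)/4
\end{equation}
for all but at most $C_1\log p$ even weights $k\in[\kappa,2\kappa]$.
\end{Prop}
\begin{beweis}
Fix $\chi$ and $k_0$, and put $N=\lceil p^2/2\rceil$. By Proposition \ref{eisrank} the matrix
$\ch_\chi(E^\flat)$ has a non-singular submatrix $W$ of size $N$. The Fourier coefficients of $E$
grow polynomially. So $\det W$ is a non-zero algebraic integer whose conjugates are all at most
$p^{O(N)}$ in absolute value. Taking the norm, we find a prime above $5$ at which
\begin{equation}\label{liouville5}
v(\det W)\leq C_2N\log p .
\end{equation}
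We work in the completion at this prime. Let $M(t)$ be the corresponding submatrix of
$\ch_\chi(E^\flat E_4^t)$, formed in weight $k_0+4t$. It depends on $t$ only through
\[
E_4^t=\exp(t\log E_4)\quad\text{and}\quad(de)^{4t}=\exp\big(t\log(de)^4\big).
\]
Both logarithms are divisible by $5$, and $v(5^i/i!)\geq i/2$. Thus $M(t)$ is a power series
satisfying (\ref{growth}) with $\delta=0$, and $M(0)=W$.

Put $L=\lfloor\kappa/50000\rfloor$ and $s=\lfloor4C_2\log p\rfloor+1$. For large $C_1$ we have
$s\leq L$, and the weights in question have $\kappa/5\leq t\leq\kappa/2$. By Lemma \ref{approx},
$M(t)$ is then congruent modulo $5^{L+s}$ to a submatrix of $\ch_\chi(F_t)$. Suppose that
$\chi\notin\cx_{k_0+4t}$ for $s$ of these values of $t$ in an interval of length $L$.
Lemma \ref{interpolation}, with $t_*=0$, $R=N/2$ and $P=s$, gives $v(\det W)\geq Ns/4$.
This contradicts (\ref{liouville5}).

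The range of $t$ is covered by $O(1)$ intervals of length $L$. So each $\chi$ lies outside $\cx_k$
for only $O(\log p)$ weights $k\in[\kappa,2\kappa]$. There are $(p-3)/2$ characters $\chi$, and counting
the pairs $(\chi,k)$ with $\chi\notin\cx_k$ completes the proof.
\end{beweis}

\section{Taylor Coefficients Of Large Order}\label{taylor}

Let $K$ be large and $\kappa\leq K^{1/3}$. We may assume $\kappa\geq C_1\log K$, since otherwise
Theorem \ref{main} is empty for a suitable $C$. We choose a prime $p$ with
\begin{equation}\label{prime}
\frac{K}{2000\,\kappa}<p\leq\frac{K}{1000\,\kappa}.
\end{equation}
For the rest of this section $k\in[\kappa,2\kappa]$ is an even weight satisfying (\ref{good}).
By Proposition \ref{cusprank} this excludes at most $C_1\log K$ weights.
Note that $k$ is large and that $k\leq90\sqrt p$. In particular $600k<p$.

We put $N=\lceil p^2/4\rceil$ and fix an embedding of $\overline\Q$ into $\overline\Q_p$.
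From now on $v$ is the $p$-adic valuation.

\subsection{A cusp form of small height}

\begin{Lem}\label{height}
There is a form $F\in\skzwei$ with integral Fourier coefficients such that, for at least
$(p-3)/20$ characters $\chi\in\cx_k$, the matrix $\ch_\chi(F)$ has a submatrix $W_\chi$ of size $N$ with
\begin{equation}\label{liouvillep}
v(\det W_\chi)<75\,kN .
\end{equation}
\end{Lem}
\begin{beweis}
For each Galois orbit in $\cx_k$ choose $N$ rows and $N$ columns on which $\ch_\chi(F^{(k)})$ is
non-singular. For $F\in\skzwei$ let $W_\chi(F)$ be the corresponding submatrix of $\ch_\chi(F)$.
Then $\prod_{\chi\in\cx_k}\det W_\chi(F)$ is a non-zero polynomial on $\skzwei$ of degree at most
$p^3$. The cuspidal monomials of weight $k$ in $E_4,E_6,\Phi_{10},\Phi_{12}$ form a basis of $\skzwei$
with at most $k^3$ elements. So the polynomial is non-zero at some $F$ whose coordinates in this
basis are integers between $0$ and $p^3$. We fix this $F$ and put $W_\chi=W_\chi(F)$.

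Let $Y=\operatorname{Im}Z$. On Siegel's fundamental domain $E_4$ and $E_6$ are bounded, while
$\Phi_{10}$ and $\Phi_{12}$ decay exponentially in $\tr Y$. Hence each cuspidal monomial $G$ of
weight $k$ satisfies $(\det Y)^{k/2}|G(Z)|\leq(C_3k)^k$, first on this domain and then by invariance on
$\HH_2$. Computing Fourier coefficients at $Y=T^{-1}$ gives
$|A^G(T)|\leq e^{4\pi}(C_3k)^k(\det T)^{k/2}$. Since $k\leq90\sqrt p$ and $k,p$ are large, we get
\[
|A^F(n,r,m)|\leq p^k(nm)^{k/2}.
\]
In (\ref{hecke}) we have $n'm'\leq p^{112}(de)^{-2}$. There are at most $p^6$ pairs $(d,e)$, and for each of
them at most $5p^{56}$ values of $r$. So the entries of $W_\chi$ are at most $5p^{57k+62}$ in absolute
value, and
\[
|\det W_\chi|\leq p^{58kN}.
\]
The product of the algebraic integers $\det W_\chi$ over $\cx_k$ is a non-zero rational integer.
Therefore the non-negative numbers $v(\det W_\chi)$ have average at most $58kN$. As $58/75<4/5$, at least
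one fifth of them satisfy (\ref{liouvillep}). Now use (\ref{good}).
\end{beweis}

\subsection{Ultraspherical polynomials in a $p$-adic family}

Let $\omega$ be the Teichm\"uller character. We write $\chi=\omega^{j_0}$ with $j_0$ even and
$0<j_0<p-1$, and put
\[
j(t)=j_0+(p-1)t,\qquad t_*=-\frac{j_0}{p-1}\in\Z_p .
\]

\begin{Lem}\label{family}
Let $F\in\skzwei$ have integral Fourier coefficients. There is a power series $M(t)$ of matrices
over $\Z_p$, satisfying (\ref{growth}) with $\delta=k$, such that
\begin{align}
M(t)&\equiv\ch_{j(t)}(F)\ \bmod p^{\,j(t)}\qquad(t=1,2,3,\dots),\label{classical}\\
M(t_*)&\equiv\ch_\chi(F)\ \bmod p^{100(k-1)}.\label{special}
\end{align}
\end{Lem}
\begin{beweis}
Consider $c_{k,j}(r,y)$ for $y=n'm'$ as in (\ref{hecke}), so that $p^{100}\mid y$.
If $p\mid r$, then (\ref{ultra}) shows that $p^j\mid c_{k,j}(r,y)$.

Let $p\nmid r$. By Hensel's lemma,
\[
1-rX+yX^2=(1-\rho X)(1-\rho xX)
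\]
with a unit $\rho\in\Z_p$, $\rho\equiv r\bmod p$, and $x=y/\rho^2\in p^{100}\Z_p$. Put
\[
B(J)=\frac{(J+1)(J+2)\cdots(J+k-2)}{(k-2)!},\qquad
Q(J,x)=\sum_{i\geq0}B(i)\,B(J-i)\,x^i .
\]
Since $p>k$, the function $Q(J,x)$ is a polynomial in $J$ over $\Z_p$ of degree at most $k-2$.
Multiplying the two binomial series gives
$c_{k,j}(r,y)=\rho^j\sum_{i=0}^jB(i)B(j-i)x^i$. Also $B(0)=1$ and $B(-i)=0$ for
$1\leq i\leq k-2$. Hence
\begin{equation}\label{Q}
c_{k,j}(r,y)\equiv\rho^jQ(j,x)\bmod p^j,\qquad Q(0,x)\equiv1\bmod p^{100(k-1)}.
\end{equation}
For a unit $u\in\Z_p$ define $u^{j(t)}=u^{j_0}\exp(t\log u^{p-1})$. The coefficient of $t^i$ in this series
has valuation at least $i/2$. At integers $t$ it takes the usual value, and at $t_*$ it takes the value
$\omega(u)^{j_0}=\chi(u)$.

We let $M(t)$ be the matrix with entries
\[
\sum_{d|(a,n)}\ \sum_{e|(b,m)}(de)^{k-1}\sum_{p\nmid r}A^F(n',r,m')\,(de\rho)^{j(t)}\,Q(j(t),x).
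\]
It satisfies (\ref{growth}) with $\delta=k$. Since $j(t_*)=0$ and $\chi(\rho)=\chi(r)$, both
congruences follow from (\ref{Q}).
\end{beweis}

\subsection{Proof of Theorem \ref{main}}

Let $F$ be the form of Lemma \ref{height}, and let $\chi=\omega^{j_0}$ be one of the characters
satisfying (\ref{liouvillep}). We claim that
\begin{equation}\label{largerank}
\rank\ch_{j(t)}(F)>N/5
\end{equation}
for at least $200k$ of the integers $1\leq t\leq400k$.

Otherwise there are $s=200k$ of them for which the rank is at most $R=N/5$.
Restrict the matrix $M(t)$ of Lemma \ref{family} to the rows and columns of $W_\chi$, and take $L=400k$.
Since $j(t)\geq p>L+s$, the congruences (\ref{classical}) and (\ref{special}) allow us to apply
Lemma \ref{interpolation} with $P=100(k-1)$ and $\delta=k$. It gives
\[
v(\det W_\chi)\ \geq\ 80(k-1)N-\frac{kN}2\ \geq\ 75\,kN ,
\]
contrary to (\ref{liouvillep}). This proves the claim.

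Different characters give different residue classes of $j(t)$ modulo $p-1$. By (\ref{prime}), the
number of even weights $\ell=k+j(t)$ obtained in this way is at least
\[
200k\cdot\frac{p-3}{20}\ \geq\ \frac K{200}-30\kappa\ \geq\ \frac K{250},
\]
and each of them satisfies $\ell\leq402kp\leq K$. For each such $\ell$, Lemma \ref{rankcount} and
(\ref{largerank}) give more than
\[
\frac{p^2}{20}\ >\ \frac{K^2}{8\cdot10^7\,k^2}
\]
pairs $f,g\in\cb_\ell$ with $\beta_F(f,g)\neq0$. At most $K/12$ of them have $f=g$.
Since $K^2/k^2\geq K^{4/3}/4$, the estimate (\ref{count}) follows for large $K$.
\hspace*{\fill}$\Box$

\begin{Bem}
The weight of $F$ has to grow with $K$ only because of the factor $\log p$ in (\ref{liouville5}).
\end{Bem}

\section{Central Values}

We identify $PGSp_2$ with the split group $SO(5)$. The pairs of elements of $GL_2$ with equal
determinant, taken modulo scalars, form the split subgroup $SO(4)$. We use the following results.
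\begin{itemize}
\item A Hecke eigenform $F\in\skzwei$ which is not a Saito--Kurokawa lift has a functorial transfer
$\Pi_F$ to $GL_4$, which is cuspidal and of symplectic type \cite{PSS}.
\item For distinct $f,g\in\cb_\ell$ the automorphic tensor product $\pi_f\boxtimes\pi_g$ on $GL_4$ exists and is
cuspidal \cite{Ra}. Indeed, eigenforms of level one are not dihedral and are not twists of one another.
\item Let $\pi$ and $\pi'$ be cuspidal representations of $SO(5)$ and $SO(4)$ with generic Arthur
parameters. If the period integral over $SO(4)$ is not identically zero on $\pi\otimes\pi'$, then
$L(\frac12,\pi\times\pi')\neq0$ \cite[Theorem 5.7]{JZ}.
\end{itemize}
We put $L(s,F\times f\times g)=L(s,\Pi_F\times(\pi_f\boxtimes\pi_g))$.

\begin{Satz}\label{general}
Let $K$ and $k$ be such that the conclusion of Theorem \ref{main} holds. Then there is a Hecke eigenform
$F\in\skzwei$ outside the Spezialschar such that
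\[
\beta_F(f,g)\neq0\quad\text{and}\quad L\big(\tfrac12,F\times f\times g\big)\neq0
\]
for $\gg K^3/k^5$ pairs of distinct eigenforms $f,g$ of level one and equal weight at most $K$.
\end{Satz}

\begin{Bem}
For large $K$ and $\kappa=4C\log K$ the interval $[\kappa,2\kappa]$ contains more than $C\log K$ even weights.
Hence Theorem \ref{general} implies Theorem \ref{central}.
The result of \cite{JZ} rests on Arthur's classification. It is needed only to pass from periods to
$L$-values, and plays no role in Theorem \ref{main}.
\end{Bem}

\begin{beweis}
Expand the form of Theorem \ref{main} in a Hecke eigenbasis of $\skzwei$. For each of the $\gg K^3/k^2$ pairs
$f\neq g$ counted there, some member $F$ of the basis has $\beta_F(f,g)\neq0$. The basis has at most $k^3$
elements, so one $F$ serves for $\gg K^3/k^5$ pairs. By Heim's theorem \cite[\S3.2]{He} this $F$ is not in
the Spezialschar.

The operator $\cd_{k,\ell-k}$ is covariant for $SL_2\times SL_2$. Thus the automorphic form attached to
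$\cd_{k,\ell-k}F$ is the restriction to $SO(4)$ of a vector in the representation generated by $F$, obtained
by applying an element of the enveloping algebra. By strong approximation,
\[
\langle\cd_{k,\ell-k}F,f\otimes g\rangle=\beta_F(f,g)\,\langle f,f\rangle\langle g,g\rangle
\]
is a non-zero multiple of the period of this vector against the complex conjugate of the cusp form on $SO(4)$ attached to
$f\otimes g$. So the period is non-zero on a pair of irreducible cuspidal representations with parameters
$\Pi_F$ and $\pi_f\boxtimes\pi_g$. Both parameters are cuspidal, hence generic, and \cite[Theorem 5.7]{JZ}
gives $L(\frac12,F\times f\times g)\neq0$.
\end{beweis}

\end{document}
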